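\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Lone}{\mathbf{L^1}}
\newcommand{\Linf}{\mathbf{L^\infty}}
\newcommand{\Czero}{\mathbf{C^0}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\tv}{\mathop{\mathrm{TV}}\nolimits}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title{A Short Proof of Well Posedness\\ for a NonLocal SIR Model}
\author{Claude}
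\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent Colombo and Garavello proved the well posedness of an age
  structured $SIR$ model with vaccination at given ages or times, by
  means of a theorem on nonlocal systems of renewal equations. We give
  a short, self contained proof of that theorem and of its
  applications. One inequality for pure transport controls both the
  $\Lone$ norm and the total variation, along both horizontal and
  vertical lines. Existence, uniqueness, $\BV$ bounds and stability
  then follow from one contraction, under weaker regularity
  assumptions.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the well
posedness results of Colombo and Garavello~\cite{CG}. These concern
the following age structured version of the Kermack--McKendrick
model~\cite{KM}:
\begin{equation}
  \label{eq:sir}
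  \begin{aligned}
    \partial_t S + \partial_a S
    & = - d_S \, S - \Lambda[I] \, S \,,
    \\
    \partial_t I + \partial_a I
    & = - d_I \, I + \Lambda[I] \, S - r_I \, I \,,
    \\
    \partial_t R + \partial_a R
    & = - d_R \, R + r_I \, I \,,
  \end{aligned}
  \qquad\quad
  \Lambda[I] (t,a) = \int_0^{+\infty} \lambda(a,a') \, I(t,a') \dd a' .
\end{equation}
The unknowns are the densities of susceptible, infected and recovered
individuals of age $a$ at time $t$. The death rates $d_S,d_I,d_R$ and
the recovery rate $r_I$ depend on $(t,a)$.

Vaccinating a fraction $\vartheta$ of the susceptibles acts through
the linear map
\[
  M(\vartheta) \, (S,I,R) = \bigl((1-\vartheta) S,\; I,\; R+\vartheta S\bigr).
\]
It is applied either at the ages $0<\bar a_1<\dots<\bar a_N$, or at
the times $0<\bar t_1<\dots<\bar t_N$:
\begin{align}
  \label{eq:ages}
  (S,I,R)(t,\bar a_j+) & = M\bigl(\eta_j(t)\bigr) \, (S,I,R)(t,\bar a_j-) \,,
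  \\
  \label{eq:times}
  (S,I,R)(\bar t_k+,a) & = M\bigl(\nu_k(a)\bigr) \, (S,I,R)(\bar t_k-,a) \,.
\end{align}

In~\cite{CG}, both problems are reduced to a theorem on the general
Initial--Boundary Value Problem~\eqref{eq:ibvp}, whose boundary
conditions contain traces of the solution at interior points. Its
proof, related to~\cite{CG15}, solves scalar equations whose damping
coefficient depends on the unknown. It then estimates the resulting
exponential factors, in several norms and in each of their variables.
The later $\Lone$ theories in~\cite{CGMR,YWL} cover wide classes of
renewal equations. However, their boundary terms are continuous in the
$\Lone$ norm of the state, which excludes interior traces, and they do
not provide $\BV$ bounds.

Here every term of order zero, including the divergence of the
velocity, goes into the source, and the boundary datum becomes an
initial datum on the negative half line. No exponential factor is
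left. On any horizontal or vertical line, the solution is a
superposition of monotone reparametrizations of the data. Such
reparametrizations are bounded both in $\Lone$ and in total variation,
so a single estimate, \eqref{eq:key} below, is all that is needed. A
weighted mass balance then gives global existence, even when the
components have different velocities.

The ingredients are classical, and our contribution is their
arrangement. Integration along characteristics is the standard
approach to age structured models~\cite{Webb}. The recursion on the
components and the splitting into age classes come from~\cite{CG}.
Horizontal and vertical norms are used together, in $\mathbf{L^2}$,
in~\cite[Appendix~A]{CHOS}. Contracting in a weak norm on a ball of a
strong norm is a device familiar from Kato's work~\cite{Kato}.
Truncation by positive parts and control of the mass are standard for
reaction--diffusion systems~\cite{Pierre}, as are weights that absorb
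boundary feedback for hyperbolic systems~\cite{BC}.

Section~\ref{sec:sir} states the results on~\eqref{eq:sir} and
Section~\ref{sec:results} those on~\eqref{eq:ibvp}. A few points of
the statements in~\cite{CG} need to be made precise, notably some sign
conditions; Remarks~\ref{rem:sir} and~\ref{rem:ibvp} list them and
show that they cannot be avoided. Section~\ref{sec:proofs} contains
the proofs, which use no result from the works just cited.

\section{The Controlled SIR Models}
\label{sec:sir}

Let $\R^+=[0,+\infty[$ and let $\II$ be either $\R^+$ or a compact
interval starting at $0$. Vectors are measured by the sum of the norms
of their components, $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ are
the $\Lone$ and $\Linf$ norms, and $\tv$ is the essential variation.
For a function $f$ on an interval $J$ we put
\[
  |f|_{\BV} = \norm{f}_{\Linf(J)} + \tv(f;J) \,.
\]
The initial and boundary conditions are
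\begin{equation}
  \label{eq:data}
  (S,I,R)(0,a) = (S_o,I_o,R_o)(a)\,, \qquad
  (S,I,R)(t,0+) = (S_b,I_b,R_b)(t)\,,
\end{equation}
and the assumptions are the following.
\begin{description}
\item[($\boldsymbol\lambda$)] $\lambda$ is measurable,
  $\lambda \geq 0$ and $|\lambda(\cdot,a')|_{\BV} \leq \Lambda_\infty$
  for all $a'$.
\item[(dr)] Each of $\varphi = d_S,d_I,d_R,r_I$ is measurable, with
  $|\varphi(t,\cdot)|_{\BV} \leq R_\infty$ for all $t$. Moreover,
  $r_I \geq 0$.
\item[(IB)] $S_o,I_o,R_o \in (\Lone\cap\BV)(\R^+;\R^+)$ and
  $S_b,I_b,R_b \in (\Lone\cap\BV)(\II;\R^+)$.
\end{description}
Solutions are understood as in Definition~\ref{def:sol} below,
with~\eqref{eq:sir} required to hold away from the vaccination ages or
times.

\begin{theorem}
  \label{thm:ages}
  Assume \textup{($\lambda$)}, \textup{(dr)}, \textup{(IB)} and let
  $\eta \in \BV(\II;[0,1]^N)$. Then
  \eqref{eq:sir}--\eqref{eq:ages}--\eqref{eq:data} has exactly one
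  solution $v=(S,I,R) \in \Czero(\II;\Lone(\R^+;\R^3))$, and
  $v \geq 0$. On every $[0,T]\subseteq\II$, the map $t \mapsto v(t)$
  is bounded in $\BV$ and Lipschitz continuous in $\Lone$. Solutions
  $v',v''$ with the same boundary data and controls $\eta',\eta''$
  satisfy
  \begin{equation}
    \label{eq:sirstab}
    \norm{v'(t)-v''(t)}_1
    \leq
    \mathcal{L} \left( \norm{v'(0)-v''(0)}_1 + \norm{\eta'-\eta''}_\infty \right),
    \qquad t \in [0,T] \,,
  \end{equation}
  where $\mathcal{L}$ depends only on $T$, $\Lambda_\infty$,
  $R_\infty$, the vaccination ages and a bound on the $\Lone$ norms of
  the data.
\end{theorem}

\begin{theorem}
  \label{thm:times}
  Assume \textup{($\lambda$)}, \textup{(dr)}, \textup{(IB)} and let
  $\nu \in \BV(\R^+;[0,1]^N)$. Then the conclusions of
  Theorem~\ref{thm:ages} hold
  for~\eqref{eq:sir}--\eqref{eq:times}--\eqref{eq:data}, with $\nu$ in
  place of $\eta$. Continuity and Lipschitz continuity in time hold
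  between consecutive vaccination times.
\end{theorem}

\noindent Both theorems are proved in \S~\ref{ss:sir}.

\begin{remark}
  \label{rem:sir}
  These are \cite[Theorems~2.1 and~2.2]{CG}, without the continuity
  and integrability assumptions made there on the coefficients. The
  signs $\lambda \geq 0$ and $r_I \geq 0$ are tacit in~\cite{CG}, and
  positivity fails without them. Indeed, let all unspecified
  coefficients and data vanish. If $r_I=-e^{-a}$ and $I_o=e^{-a}$,
  then $R$ becomes negative. If $\lambda=-1$, $S_o=e^{-a}$ and
  $I_o=\one_{[0,1]}$, then $I$ becomes negative for $a>1+t$.

  Under~\eqref{eq:times} the solution jumps at the times $\bar t_k$,
  so time regularity can only be piecewise. On $\II=\R^+$, Lipschitz
  constants must depend on $T$: if $\varphi \geq 0$ is a smooth bump
  supported in $]0,1[$ and $d_S=-\varphi(a-t)$, then
  $S=S_o(a-t)\,e^{t\varphi(a-t)}$ can grow exponentially.
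\end{remark}

\section{Analytic Results}
\label{sec:results}

Given points $\bar x_1,\dots,\bar x_n>0$, consider, for $i=1,\dots,n$,
\begin{equation}
  \label{eq:ibvp}
  \left\{
    \begin{array}{l}
      \partial_t u_i + \partial_x \bigl(g_i(t,x)\, u_i\bigr)
      = \bigl(\alpha_i[u(t)](x) + \gamma_i(t,x)\bigr)\cdot u \,,
      \\[2pt]
      u_i(0,x) = u_{o,i}(x) \,,
      \\[2pt]
      g_i(t,0)\, u_i(t,0+) = \beta_i\bigl(t,z(t)\bigr) \,,
      \qquad \text{where } z_j(t) = u_j(t,\bar x_j-) \,.
    \end{array}
  \right.
\end{equation}

\begin{definition}
  \label{def:sol}
  A \emph{solution} on $[0,\tau]$ is a map
  $u\in\Czero([0,\tau];\Lone(\R^+;\R^n))$ that satisfies the equations
  in the sense of distributions, the initial conditions for a.e.~$x$
  and the boundary conditions for a.e.~$t$. The traces
  $u(\cdot,x\pm)$ are the limits in measure on $[0,\tau]$, as
  $\varepsilon\to0+$, of
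  $\frac1\varepsilon\int_0^\varepsilon u(\cdot,x\pm\xi)\dd\xi$.
\end{definition}

\noindent The pointwise one sided limits used in~\cite{CG} agree with
these traces whenever they exist. Hence every solution in the sense
of~\cite{CG} is a solution in the sense above, and the converse holds
when $u(t)\in\BV$ for all $t$.

\begin{theorem}
  \label{thm:main}
  Assume that, for positive constants $\check g,\hat g,G,A,B,B'$, all
  $i$ and all $t \in \II$:
  \begin{enumerate}[label=\textup{\textbf{(IBVP.\arabic*)}},leftmargin=*]
  \item \label{h:g}
    $g_i \colon \II\times\R^+ \to [\check g,\hat g]$ is Lipschitz
    continuous, $\tv(g_i(\cdot,0);\II)\leq G$ and
    $|\partial_x g_i(t,\cdot)|_{\BV}\leq G$.
  \item \label{h:a}
    $\alpha_i \colon \Lone(\R^+;\R^n)\to\Linf(\R^+;\R^n)$ is linear
    and $|\alpha_i[w]|_{\BV}\leq A\norm{w}_1$.
  \item \label{h:c} $\gamma_i \colon \II\times\R^+\to\R^n$ is
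    measurable and $|\gamma_i(t,\cdot)|_{\BV}\leq A$.
  \item \label{h:b} $\beta_i \colon \II\times\R^n\to\R$ is measurable,
    $\norm{\beta_i(\cdot,0)}_1\leq B$, and
    \begin{align*}
      |\beta_i(t,z')-\beta_i(t,z'')|
      & \leq B \textstyle\sum_{j<i}|z'_j-z''_j|
      && \text{for } z',z''\in\R^n,
      \\
      |\beta_i(\cdot,z(\cdot))|_{\BV}
      & \leq B' \left(1+|z|_{\BV}\right)
      && \text{for } z \colon \II\to\R^n .
    \end{align*}
  \item \label{h:o} $u_o\in\Lone(\R^+;\R^n)$.
  \end{enumerate}
  Fix a positive $T\in\II$. The following hold, with constants
  depending only on $T$, $n$, the constants above and the quantities
  indicated.
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item There are $t_*\in\,]0,T]$ and $K_1$, depending on
    $\norm{u_o}_1$, such that~\eqref{eq:ibvp} has exactly one solution
    $u$ on $[0,t_*]$, and $\norm{u(t)}_1\leq K_1$.
  \item If $u_o\in\BV$, there are $K_\infty$ and $\mathcal{L}$,
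    depending on $\norm{u_o}_1$ and $\tv(u_o;\R^+)$, such that
    $\norm{z}_\infty \leq K_\infty$ and, for $t,t'\in[0,t_*]$,
    \begin{equation}
      \label{eq:bounds}
      \norm{u(t)}_\infty\leq K_\infty\,,\quad
      \tv(u(t);\R^+)\leq K_\infty\,,\quad
      \norm{u(t)-u(t')}_1\leq\mathcal{L}\,|t-t'|\,.
    \end{equation}
  \item Let $u',u''$ be solutions on $[0,\tau]\subseteq[0,T]$ with
    data $(u_o',\beta')$, $(u_o'',\beta'')$ as above, and with $\Lone$
    norms at most $K$ at all times. Then, for $t\in[0,\tau]$,
    \begin{equation}
      \label{eq:stab}
      \norm{u'(t)-u''(t)}_1
      \leq
      \mathcal{L}\left(
        \norm{u_o'-u_o''}_1
        + \int_0^t \bigl|\beta'(s,z''(s))-\beta''(s,z''(s))\bigr| \dd s
      \right),
    \end{equation}
    where $\mathcal{L}$ depends on $K$, but not on $B'$.
  \end{enumerate}
\end{theorem}

\noindent In particular, for $\BV$ data and $t\leq t_*$, the integral
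in~\eqref{eq:stab} is at most
\begin{equation}
  \label{eq:box}
  t_* \, \norm{\beta'-\beta''}_{\Linf([0,t_*]\times[-K_\infty,K_\infty]^n)} \,.
\end{equation}

Solutions may blow up in finite time, see~\cite[Remark~3.2]{CG}. Two
sign conditions prevent this.

\begin{corollary}
  \label{cor:global}
  Add to the assumptions of Theorem~\ref{thm:main} the following ones,
  for some $\mu\geq0$, all $z\geq0$ in $\R^n$ and all $w\geq0$ in
  $\Lone(\R^+;\R^n)$:
  \begin{description}
  \item[(POS)] $u_o\geq0$, $\beta_i(t,z)\geq0$, and
    $(\alpha_i[w]+\gamma_i)_j\geq0$ whenever $j\neq i$.
  \item[(NEG)]
    $\sum_i(\alpha_i[w]+\gamma_i)\cdot w\leq\mu\sum_i w_i$.
  \end{description}
  Then the solution is non negative and extends uniquely to $\II$. On
  every $[0,T]\subseteq\II$, the norm $\norm{u(t)}_1$ is bounded in
  terms of $T$, $n$, $\norm{u_o}_1$, $\mu$, $B$, $\check g$, $\hat g$
  and $\bar x_1,\dots,\bar x_n$. If $u_o\in\BV$,
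  then~\eqref{eq:bounds} holds on $[0,T]$ with suitable constants.
\end{corollary}

\noindent The proofs of both statements are in \S~\ref{ss:ibvp}.

\begin{remark}
  \label{rem:ibvp}
  The hypotheses of~\cite[Theorem~3.1]{CG} imply
  \ref{h:g}--\ref{h:o}, with $B'=2B_\infty+B_L$ in the notation used
  there. Its conclusions are (1), (2) and
  \eqref{eq:stab}--\eqref{eq:box}, up to two points. First, the
  condition $u_o\in\BV$ is implicit in~\cite{CG}; it is forced
  by~\eqref{eq:bounds} at $t=0$. Second, \cite{CG} has
  $[0,K_\infty]^n$ in~\eqref{eq:box}. By~\eqref{eq:stab}, this smaller
  box suffices if $u''\geq0$. In general it does not, since $\beta'$
  and $\beta''$ may agree for $z\geq0$ and differ along a negative
  trace.

  Corollary~\ref{cor:global} corresponds to~\cite[Corollary~3.3]{CG},
  where $\mu=0$ and $g_1=\dots=g_n$ are assumed. The last condition in
  (POS) is missing there and cannot be omitted. For $n=2$, $g_i=1$,
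  $\alpha_i=0$, $\beta_i=0$, $\gamma_1=(0,-e^{-x})$, $\gamma_2=0$ and
  $u_o=(0,e^{-x})$, all other hypotheses hold and $u_1$ becomes
  negative.
\end{remark}

\section{Proofs}
\label{sec:proofs}

Below, $C$ denotes constants depending only on $T$, $n$ and the
constants in \ref{h:g}--\ref{h:b}.

\subsection{Two Norms}

Extend by zero to $\R$ any integrable function given on an interval,
and set
\[
  \norm{f}_V = \tv(f;\R)
  = \sup\left\{\textstyle\int f\,\varphi' \colon
    \varphi\in\mathbf{C^1_c}(\R),\ |\varphi|\leq1\right\}
  \in[0,+\infty]\,.
\]
An integrable function of bounded variation vanishes at infinity. So
$\norm{f}_\infty\leq\norm{f}_V$, and $\norm{f}_V\leq2\tv(f;\R^+)$ for
$f\in\Lone(\R^+)$.

\emph{From now on, $\norm{\cdot}_*$ stands for either $\norm{\cdot}_1$
  or $\norm{\cdot}_V$}, and
$\norm{f}_{*,t}=\norm{\one_{]0,t[}\,f}_*$. The two norms share three
properties, in which $J$ is any interval.
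\begin{enumerate}[label=\textbf{(N.\arabic*)},leftmargin=*]
\item \label{n:int} $\norm{\cdot}_*$ is lower semicontinuous on
  $\Lone(\R)$, and
  $\norm{\int f_s\dd s}_*\leq\int\norm{f_s}_*\dd s$.
\item \label{n:comp} If $\psi\colon J\to\R$ is monotone and
  bi-Lipschitz, then
  $\norm{\one_J\,(f\circ\psi)}_*
  \leq\max\{1,\mathrm{Lip}(\psi^{-1})\}\norm{f}_*$.
\item \label{n:prod} If $a$ and $f$ are given on $J$, then
  $\norm{a f}_*\leq|a|_{\BV}\norm{f}_*$.
\end{enumerate}
Property~\ref{n:int} holds because both norms are suprema of
continuous linear functionals on $\Lone$. For $\norm{\cdot}_1$,
\ref{n:comp} is a change of variables. For $\norm{\cdot}_V$, a
monotone reparametrization preserves the variation, and the jumps
created at the ends of $J$ are at most the variation of $f$ outside
$\psi(J)$. Finally, \ref{n:prod} follows from
$\tv(af)\leq\norm{a}_\infty\tv(f)+\tv(a)\norm{f}_\infty$, with $a$
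extended by constants.

\subsection{A Scalar Transport Equation}

Let $g$ satisfy~\ref{h:g}. For $u_o\in\Lone(\R^+)$,
$b\in\Lone([0,T])$ and $h\in\Lone([0,T]\times\R^+)$, consider
\begin{equation}
  \label{eq:scalar}
  \partial_t u+g\,\partial_x u=h\,,\qquad
  u(0,\cdot)=u_o\,,\qquad
  u(\cdot,0+)=b\,,
\end{equation}
where $g\,\partial_x u$ means $\partial_x(gu)-(\partial_x g)\,u$. For
$x<0$ put $g(t,x)=g(t,0)$ and $h(t,x)=0$. Let $s\mapsto X(s;t,x)$ be
the solution of $\dot X=g(s,X)$ with $X(t)=x$.

By Gronwall's Lemma, $x\mapsto X(s;t,x)$ is increasing, with
difference quotients in $[e^{-GT},e^{GT}]$. For $t<t'$ we have
$X(s;t',x)=X(s;t,X(t;t',x))$, and $x-X(t;t',x)$ lies between
$\check g\,(t'-t)$ and $\hat g\,(t'-t)$. Therefore
\begin{equation}
  \label{eq:mono}
  \text{$X(s;t,\cdot)$ and $X(s;\cdot,x)$ are monotone and
    bi-Lipschitz, with constant $C$.}
\end{equation}
Merge the data into one function $\bar u$ on $\R$: set $\bar u=u_o$ on
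$\R^+$, $\bar u(X(0;t,0))=b(t)$ for $0<t<T$, and $\bar u=0$ elsewhere.
For $x\geq0$ define
\begin{equation}
  \label{eq:formula}
  u(t,x)=\bar u\bigl(X(0;t,x)\bigr)+\int_0^t h\bigl(s,X(s;t,x)\bigr)\dd s\,.
\end{equation}

\begin{lemma}
  \label{lem:scalar}
  The function~\eqref{eq:formula} has the following properties.
  \begin{enumerate}[label=\textup{\textbf{(S.\arabic*)}},leftmargin=*]
  \item \label{s:est} For all $t\in[0,T]$ and $x\geq0$,
    \begin{equation}
      \label{eq:key}
      \norm{u(t,\cdot)}_*+\norm{u(\cdot,x)}_{*,t}
      \leq
      C\left(\norm{u_o}_*+\norm{b}_{*,t}+\int_0^t\norm{h(s,\cdot)}_*\dd s\right).
    \end{equation}
  \item \label{s:cont} The maps $t\mapsto u(t,\cdot)$ and
    $x\mapsto u(\cdot,x)$ are continuous with values in $\Lone$. In
    particular, the traces of $u$ at $x$ exist and equal $u(\cdot,x)$.
  \item \label{s:uniq} $u$ solves~\eqref{eq:scalar}. Any solution
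    of~\eqref{eq:scalar} on a strip $0<x<\ell$, with
    $\ell\leq+\infty$, coincides there with $u$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{s:est}. The values of $b$ after time $t$ do not affect the left
  hand side, so we may set them to zero. Then
  $\norm{\bar u}_*\leq\norm{u_o}_*+C\norm{b}_{*,t}$ by~\ref{n:comp}
  and~\eqref{eq:mono}. Formula~\eqref{eq:formula} reads
  \begin{align*}
    u(t,\cdot)
    & = \one_{\R^+}\,\bar u\circ X(0;t,\cdot)
      +\int_0^t\one_{\R^+}\,h(s)\circ X(s;t,\cdot)\dd s\,,
    \\
    \one_{]0,t[}\,u(\cdot,x)
    & = \one_{]0,t[}\,\bar u\circ X(0;\cdot,x)
      +\int_0^t\one_{]s,t[}\,h(s)\circ X(s;\cdot,x)\dd s\,.
  \end{align*}
  Apply~\ref{n:int}, \ref{n:comp} and~\eqref{eq:mono} to both lines.

  \ref{s:cont}. If $u_o,b,h$ are continuous and compactly supported in
  the interiors of their domains, then $u$ is continuous with compact
  support, and the claim is clear. Such data are dense in $\Lone$,
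  and~\eqref{eq:key} makes the approximation uniform in $t$ and in
  $x$.

  \ref{s:uniq}. The map $\Phi(t,y)=(t,X(t;0,y))$ is bi-Lipschitz, and
  its Jacobian $j$ lies in $[e^{-GT},e^{GT}]$. Compactly supported
  Lipschitz test functions are admissible, and
  $\partial_t(\varphi\circ\Phi)
  =(\partial_t\varphi+g\,\partial_x\varphi)\circ\Phi$ a.e. Hence a
  locally integrable $v$ satisfies $\partial_t v+g\,\partial_x v=h$ if
  and only if
  \[
    \partial_t\bigl(j\,(v\circ\Phi)\bigr)
    = j\,\bigl(h+(\partial_x g)\,v\bigr)\circ\Phi\,.
  \]
  The case $v=1$, $h=0$ gives
  $\partial_t j=j\,(\partial_x g)\circ\Phi$. By the product rule in
  $t$, the equation is thus equivalent to
  $\partial_t(v\circ\Phi)=h\circ\Phi$, which $u$ satisfies. Since
  $u(0,\cdot)=u_o$ and $u(\cdot,0)=b$, \ref{s:cont} shows that $u$ is
  a solution.

  Each characteristic meets the strip in an interval. So any other
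  solution differs from $u$ by $\zeta(X(0;t,x))$, for some $\zeta$
  locally integrable on $]X(0;T,0),\ell[$. Letting $t\to0$ gives
  $\zeta=0$ on $]0,\ell[$. By~\ref{s:cont}, applied with $h=0$ and
  with $\bar u$ equal to $\zeta$ restricted to compact subintervals of
  $]X(0;T,0),0[$, the trace of the difference at $0+$ is
  $\zeta(X(0;t,0))$. This trace vanishes, so $\zeta=0$.
\end{proof}

\subsection{Proofs Related to Section~\ref{sec:results}}
\label{ss:ibvp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Problem~\eqref{eq:ibvp} consists of $n$ problems~\eqref{eq:scalar},
  with sources $H_i(t,u(t))$ and boundary data $\BB_i[z]$, where
  \[
    H_i(t,w)=\bigl(\alpha_i[w]+\gamma_i(t,\cdot)\bigr)\cdot w
    -\partial_x g_i(t,\cdot)\,w_i\,,
    \qquad
    \BB_i[z](t)=\frac{\beta_i(t,z(t))}{g_i(t,0)}\,.
  \]
  By~\ref{n:prod} and the linearity of $\alpha_i$,
  \begin{equation}
    \label{eq:H}
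    \begin{aligned}
      \norm{H(t,w)}_* & \leq C\,(1+\norm{w}_1)\norm{w}_*\,,
      \\
      \norm{H(t,w')-H(t,w'')}_1
      & \leq C\,(1+\norm{w'}_1+\norm{w''}_1)\norm{w'-w''}_1\,.
    \end{aligned}
  \end{equation}
  By~\ref{h:b}, \ref{n:prod} and the bound
  $|1/g_i(\cdot,0)|_{\BV}\leq C$,
  \begin{equation}
    \label{eq:B}
    \norm{\BB_i[z]}_{*,t}\leq C\Bigl(1+\sum_{j<i}\norm{z_j}_{*,t}\Bigr),
    \qquad
    \norm{\BB_i[z']-\BB_i[z'']}_{1,t}\leq C\sum_{j<i}\norm{z'_j-z''_j}_{1,t}\,.
  \end{equation}
  To obtain the first bound for $\norm{\cdot}_V$, set to zero the
  $z_j$ with $j\geq i$, as well as the values of $z$ outside $]0,t[$.
  This does not change $\BB_i[z]$ on $]0,t[$.

  \paragraph{The map $\TT$.} Let $\tau\leq T$ and
  $w\in\Czero([0,\tau];\Lone(\R^+;\R^n))$. Define $u=\TT w$ one
  component at a time: $u_i$ is given by~\eqref{eq:formula} with
  velocity $g_i$, initial datum $u_{o,i}$, source $H_i(t,w(t))$ and
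  boundary datum $\BB_i[z]$, and then $z_i=u_i(\cdot,\bar x_i)$. This
  makes sense because $\BB_i[z]$ involves only $z_1,\dots,z_{i-1}$. By
  Lemma~\ref{lem:scalar} and induction on $i$, $\TT w$ is continuous
  with values in $\Lone$, and the solutions of~\eqref{eq:ibvp} are
  exactly the fixed points of $\TT$.

  Put $N_i=\norm{u_i(t)}_*+\norm{z_i}_{*,t}$. Then~\eqref{eq:key}
  and~\eqref{eq:B} give
  \[
    N_i\leq C\Bigl(1+\norm{u_o}_*+\int_0^t\norm{H(s,w(s))}_*\dd s
    +\sum_{j<i}N_j\Bigr).
  \]
  Induction on $i$ removes the last sum, so that by~\eqref{eq:H}
  \begin{equation}
    \label{eq:T1}
    \norm{\TT w(t)}_*+\norm{z}_{*,t}
    \leq C_o\Bigl(1+\norm{u_o}_*
    +\int_0^t(1+\norm{w(s)}_1)\norm{w(s)}_*\dd s\Bigr).
  \end{equation}
  Let now $\TT',\TT''$ correspond to two sets of data.
  Formula~\eqref{eq:formula} is linear in $(u_o,b,h)$, and
  $\BB'_i[z']-\BB''_i[z'']
  =(\BB'_i[z']-\BB'_i[z''])+(\BB'_i[z'']-\BB''_i[z''])$. The same
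  induction, applied to differences, therefore yields
  \begin{equation}
    \label{eq:T2}
    \begin{aligned}
      \norm{\TT'w'(t)-\TT''w''(t)}_1
      \leq C_o\Bigl(
      & \norm{u_o'-u_o''}_1+\norm{\beta'(\cdot,z'')-\beta''(\cdot,z'')}_{1,t}
      \\
      & +\int_0^t(1+\norm{w'}_1+\norm{w''}_1)\norm{w'-w''}_1\dd s\Bigr).
    \end{aligned}
  \end{equation}
  We fix one constant $C_o$ for both inequalities and both norms. Note
  that the $\Lone$ estimates alone hold with a constant independent of
  $B'$.

  \paragraph{Existence and bounds.} Set
  \[
    K_1=2C_o(1+\norm{u_o}_1)\,,\qquad
    K_V=2C_o(1+\norm{u_o}_V)\,,\qquad
    t_*=\min\Bigl\{T,\frac{1}{2C_o(1+2K_1)}\Bigr\},
  \]
  where $K_V=+\infty$ if $u_o\notin\BV$. The set of those
  $w\in\Czero([0,t_*];\Lone)$ with $\norm{w(t)}_1\leq K_1$ and
  $\norm{w(t)}_V\leq K_V$ for all $t$ is closed, by~\ref{n:int}. It is
  invariant under $\TT$ by~\eqref{eq:T1}, and on it $\TT$ is a
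  contraction of constant $1/2$ by~\eqref{eq:T2}. The fixed point $u$
  solves~\eqref{eq:ibvp}, and~\eqref{eq:T1} also gives
  $\norm{z}_{V,t_*}\leq K_V$. This proves the existence in (1), and
  the $\Linf$ and $\tv$ bounds in (2) with $K_\infty=K_V$.

  Next, test the equation for $u_i$ with
  $\varphi\in\mathbf{C^1_c}(]0,+\infty[)$, $|\varphi|\leq1$, and take
  the supremum over $\varphi$. For $t<t'$,
  \[
    \norm{u_i(t')-u_i(t)}_1
    \leq\int_t^{t'}\Bigl(\tv(g_iu_i;\R^+)
    +\norm{(\alpha_i[u]+\gamma_i)\cdot u}_1\Bigr)\dd s\,.
  \]
  The integrand is at most $\hat gK_V+GK_1+A(1+K_1)K_1$, which
  completes (2).

  \paragraph{Stability and uniqueness.} Take $w'=u'$ and $w''=u''$
  in~\eqref{eq:T2}. Gronwall's Lemma gives (3). Since every solution
  is bounded in $\Lone$ on a compact time interval, (3) implies
  uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
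  \emph{Positivity.} Replace $H(t,w)$ by $H(t,w^+)$ and $\BB[z]$ by
  $\BB[z^+]$, where $^+$ denotes the componentwise positive part. This
  operation is $1$-Lipschitz and increases neither norm,
  so~\eqref{eq:H} and~\eqref{eq:B} still hold. Hence the modified map
  has a fixed point $u$ on $[0,t_*]$.

  By~\eqref{eq:formula}, along almost every characteristic of $g_i$
  the function $u_i$ is absolutely continuous, starts from a non
  negative value and has derivative $H_i(t,u^+)$. Where $u_i<0$, this
  derivative equals
  $\sum_{j\neq i}(\alpha_i[u^+]+\gamma_i)_j\,u_j^+\geq0$. Thus
  $u\geq0$, and $z\geq0$ by~\ref{s:cont}. So $u$ is the solution of
  the original problem.

  \emph{A priori bound.} Let $u\geq0$ be a solution on a subinterval
  $[0,\tau]$ of $[0,T]$. By (NEG), $U=\sum_iu_i$ and $Q=\sum_ig_iu_i$
  satisfy $\partial_tU+\partial_xQ\leq\mu U$. Define
  \[
    k=\frac{nB}{\check g}\,,\qquad
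    p(x)=1+k\sum_{j=1}^n\frac{x}{\bar x_j}\,\one_{[0,\bar x_j[}(x)\,,\qquad
    m(t)=\int_{\R^+}p(x)\,U(t,x)\dd x\,.
  \]
  Test the inequality with $p$, cut off at infinity and with its jumps
  at $0$ and at the $\bar x_j$ replaced by linear interpolations.
  By~\ref{s:cont}, $x\mapsto Q(\cdot,x)$ is continuous in $\Lone$, so
  in the limit
  \[
    m(t)\leq m(0)
    +\Bigl(\mu+k\hat g\sum_j\frac1{\bar x_j}\Bigr)\int_0^tm(s)\dd s
    +\int_0^t\Bigl(Q(s,0)-k\sum_jQ(s,\bar x_j)\Bigr)\dd s\,.
  \]
  Now
  $Q(s,0)=\sum_i\beta_i(s,z(s))\leq|\beta(s,0)|+nB\sum_jz_j(s)$, while
  $Q(s,\bar x_j)\geq\check g\,z_j(s)$. By the choice of $k$, the last
  integral is at most $nB$. Since $1\leq p\leq1+nk$, Gronwall's Lemma
  gives the stated bound on $\norm{u(t)}_1$.

  \emph{Continuation.} The hypotheses are preserved when the initial
  time is moved forward, and the time step in Theorem~\ref{thm:main}
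  depends on the datum only through its $\Lone$ norm. Hence finitely
  many steps reach any $T\in\II$. If $u_o\in\BV$, then
  \eqref{eq:bounds} holds at each step, and so on $[0,T]$.
\end{proof}

\subsection{Proofs Related to Section~\ref{sec:sir}}
\label{ss:sir}

\begin{proof}[Proof of Theorem~\ref{thm:ages}]
  Let $\bar a_0=0$, $\bar a_{N+1}=+\infty$,
  $\ell_j=\bar a_{j+1}-\bar a_j$ and $\chi_j=\one_{]0,\ell_j[}$. We
  use~\eqref{eq:ibvp} with all velocities equal to $1$ and with
  $n=3(N+1)$ unknowns, ordered in blocks $v_j=(S_j,I_j,R_j)$ for
  $j=0,\dots,N$. Block $j$ solves~\eqref{eq:sir} in the variable $x$,
  with each rate $\varphi$ replaced by
  $\chi_j(x)\,\varphi(t,\bar a_j+x)$ and with $\Lambda[I]$ replaced by
  \[
    \chi_j(x)\sum_{k=0}^N\int_0^{\ell_k}
    \lambda(\bar a_j+x,\bar a_k+x')\,I_k(t,x')\dd x' .
  \]
  Its initial datum is $\chi_j(x)\,(S_o,I_o,R_o)(\bar a_j+x)$, and the
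  boundary conditions are
  \[
    v_0(t,0+)=(S_b,I_b,R_b)(t)\,,\qquad
    v_j(t,0+)=M\bigl(\eta_j(t)\bigr)\,v_{j-1}(t,\ell_{j-1}-)
    \quad(j\geq1)\,.
  \]
  The traces of the last block are not used, and we take them at
  $\bar x=1$.

  Assumptions ($\lambda$), (dr) and (IB) give \ref{h:g}--\ref{h:o}.
  Here $B$ depends only on the $\Lone$ norms of the boundary data, and
  $\tv(\eta)$ enters only $B'$. Condition (POS) holds because
  $\lambda$, $r_I$, the data and the entries of $M(\eta_j)$ are non
  negative. Only the mortality terms survive in the sum of the right
  hand sides, so (NEG) holds with $\mu=R_\infty$.
  Corollary~\ref{cor:global} provides a global non negative solution.
  Setting $v(t,a)=v_j(t,a-\bar a_j)$ for $\bar a_j<a<\bar a_{j+1}$, we
  obtain a solution
  of~\eqref{eq:sir}--\eqref{eq:ages}--\eqref{eq:data} with the stated
  regularity.

  Conversely, take any solution of this problem on $[0,T]$. Let $w$
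  consist of its $N+1$ pieces, shifted to $]0,\ell_j[$ and extended by
  zero, and put $u=\TT w$. By~\ref{s:uniq} and induction on $j$, the
  $j$-th blocks of $u$ and $w$ agree for $x<\ell_j$. Since $H$ depends
  only on these restrictions, $\TT u=\TT w=u$. Thus $u$ is the
  solution found above, which proves uniqueness.

  Finally, apply~\eqref{eq:stab} on $[0,T]$. Its integral term is at
  most $2\norm{\eta'-\eta''}_\infty\norm{z''}_{1,T}$. The $\Lone$
  norms of the solutions are bounded by Corollary~\ref{cor:global},
  and then $\norm{z''}_{1,T}$ is bounded by~\eqref{eq:T1}. None of
  these bounds involves $B'$, and~\eqref{eq:sirstab} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:times}]
  On each of the time intervals determined by
  $\bar t_1,\dots,\bar t_N$, apply Theorem~\ref{thm:ages} with no
  vaccination ages. The jump $v\mapsto M(\nu_k)\,v$ maps non negative
  $\Lone\cap\BV$ functions to functions of the same kind, and
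  preserves their $\Lone$ norm. Moreover,
  \[
    \norm{M(\nu_k')\,v'-M(\nu_k'')\,v''}_1
    \leq\norm{v'-v''}_1+2\norm{\nu'-\nu''}_\infty\norm{v''}_1\,.
  \]
  Induction on $k$ concludes the proof.
\end{proof}

{\small
\begin{thebibliography}{10}

\bibitem{BC}
G.~Bastin and J.-M. Coron.
\newblock \emph{Stability and Boundary Stabilization of 1-D Hyperbolic
  Systems}.
\newblock Birkh\"auser, 2016.

\bibitem{CG15}
R.~M. Colombo and M.~Garavello.
\newblock Stability and optimization in structured population models on
  graphs.
\newblock \emph{Math. Biosci. Eng.}, 12(2):311--335, 2015.
  arXiv:1403.6757.

\bibitem{CG}
R.~M. Colombo and M.~Garavello.
\newblock Well posedness and control in a nonlocal SIR model.
\newblock \emph{Appl. Math. Optim.}, 84(1):737--771, 2021.
\newblock Numbering and comparisons refer to the preprint
  arXiv:1910.07389 (October 2019).

\bibitem{CGMR}
R.~M. Colombo, M.~Garavello, F.~Marcellini, and E.~Rossi.
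\newblock General renewal equations motivated by biology and
  epidemiology.
\newblock arXiv:2301.01539, 2023.

\bibitem{CHOS}
J.-M. Coron, L.~Hu, G.~Olive, and P.~Shang.
\newblock Boundary stabilization in finite time of one-dimensional linear
  hyperbolic balance laws with coefficients depending on time and space.
\newblock arXiv:2004.12594, 2020.

\bibitem{Kato}
T.~Kato.
\newblock Quasi-linear equations of evolution, with applications to
  partial differential equations.
\newblock In \emph{Spectral Theory and Differential Equations}, Lecture
  Notes in Math. 448, pages 25--70. Springer, 1975.

\bibitem{KM}
W.~O. Kermack and A.~G. McKendrick.
\newblock A contribution to the mathematical theory of epidemics.
\newblock \emph{Proc. Roy. Soc. London Ser. A}, 115:700--721, 1927.

\bibitem{Pierre}
M.~Pierre.
\newblock Global existence in reaction-diffusion systems with control of
  mass: a survey.
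\newblock \emph{Milan J. Math.}, 78:417--455, 2010.

\bibitem{Webb}
G.~F. Webb.
\newblock \emph{Theory of Nonlinear Age-Dependent Population Dynamics}.
\newblock Marcel Dekker, 1985.

\bibitem{YWL}
J.~Yu, L.~S. Wang, and Y.~Liang.
\newblock Rigorous analysis of a nonlocal transport--renewal system for
  physiologically structured populations.
\newblock arXiv:2609.00735, 2026.

\end{thebibliography}
}

\end{document}
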